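\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}^{d-1}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\proof}{\noindent{\it Proof}: }
\newcommand{\QED}{\hfill$\blacksquare$\bigskip}

\begin{document}

\begin{center}
{\LARGE On Hadamard's variational formula for L\'evy processes.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\it Abstract}: {\footnotesize We prove Hadamard's formula for the
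variation of the Green operator of any L\'evy process in $\R^d$, $d\ge2$,
which is not compound Poisson, in a strictly convex domain whose curvature
is almost everywhere positive. No symmetry, scaling, ellipticity or density
is assumed. The normal derivatives are replaced by boundary values relative
to renewal functions, which we show to exist almost everywhere. The proof
splits the path at the point where it touches the boundary. We also prove
the conjecture of Ivanovs and Th\o stesen on the local behaviour of a L\'evy
process at its furthest point from the origin.}\\

\noindent{\it Key words}: {\footnotesize L\'evy process, Hadamard formula,
path decomposition, renewal function, Hopf lemma, surface area measure,
zooming in.}

\noindent{\it A.M.S. Classification}: {\footnotesize 60G51, 60J45, 35R11, 52A20.}

\section{Introduction}

Hadamard \cite{ha} computed the response of the Green operator $G_D$ of the
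Laplacian to a deformation $D_t=(\mathrm{id}+t\theta)(D)$ of a smooth
domain. If $v=G_Df$ and $\hat v=G_Dg$, then
\begin{equation}\label{had0}
\frac{d}{dt}\Big|_{t=0}\int_{D_t}g\,G_{D_t}f\,dx
=\int_{\partial D}\partial_\nu v\,\partial_\nu\hat v\,\ip{\theta}{\nu}\,d\sigma .
\end{equation}
Formulas of this type are known for the fractional Laplacian
\cite{dg,dfw,ds}, and for the eigenvalues of operators with an integrable
kernel \cite{bsp}. When $\theta$ is constant, (\ref{had0}) is an integration
by parts formula, and more is known. It has been extended to the fractional
Laplacian \cite{rs}, to symmetric stable operators \cite{rsv}, to classical
pseudodifferential operators of fractional order \cite{gr}, and to
non-symmetric stable operators \cite{drsv}; see also \cite{fl} for the
fractional-logarithmic Laplacian. These extensions depend on a precise
description of the solutions near the boundary, which is available because
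the symbol has a homogeneous or explicit leading term. Without such a term,
even for symmetric symbols comparable to $|\xi|^\alpha$, the optimal boundary
regularity and Hopf's lemma were obtained only recently, by Grube and
Ros-Oton \cite{gro}. To our knowledge it has remained open whether
(\ref{had0}) has a counterpart for a general L\'evy process.\\

We show in Theorem \ref{hadamard} that it has one for every L\'evy process
which is not compound Poisson, when $D$ is strictly convex and its curvature
is almost everywhere positive. The normal derivative of $v$ is replaced by
the boundary value of $v/V$, where $V$ is the renewal function of the
projection of the process on the normal. Theorem \ref{trace} shows that this
boundary value exists almost everywhere. The works above allow non-convex
domains, but for arbitrary processes the formula can fail in an annulus, and
even in a square (Remark \ref{counter}). Our proof uses no regularity theory.
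The derivative in (\ref{had0}) is produced by the paths which just touch
$\partial D$. Such a path is at a directional maximum when it touches, so it
splits there into two independent parts, which give the two factors on the
right. To compute the weight of these paths we prove in Section 3 that, in
almost every direction, the range of any L\'evy process is sharper at its
maximum than every ball.

The same circle of ideas answers a second question. The local behaviour of a
real L\'evy process at its supremum was found in \cite{agp} and \cite{iv}.
Ivanovs and Th\o stesen \cite{it} extended this to the extremum of a
multidimensional process in a fixed direction. They conjectured that the same
behaviour occurs at the furthest point from the origin, where the direction
depends on the path. We prove this, in a stronger form, in Theorem \ref{zoom}.

\section{Notation and Preliminaries}

Let $d\ge2$ and let $X$ be a L\'evy process in $\R^d$ issued from $0$, with
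natural filtration $(\mathcal F_t)$. Our only standing assumption is that
$X$ is neither compound Poisson nor constant. A hat marks the objects attached
to $\hat X=-X$. Let $\ee$ be an independent exponential time of mean 1. We
write $K_T$ for the closure of $\{X_t:0\le t\le T\}$, and $K=K_\ee$. For each
$R$, $\p(\diam K_T\le R)$ decays exponentially in $T$, so that
\begin{equation}\label{integ}
\E(\exp(\ee);\,\diam K\le R)<\infty .
\end{equation}
For a bounded open set $D$, put $\tau_D(x)=\inf\{t\ge0:x+X_t\notin D\}$. For
$q\ge0$ and $f$ bounded, the Green operator is
\begin{equation}\label{green}
G^q_Df(x)=\E\int_0^{\tau_D(x)}e^{-qt}f(x+X_t)\,dt
=\E\big(e^{(1-q)\ee}f(x+X_\ee);\,\tau_D(x)>\ee\big).
\end{equation}

Let $\sph$ be the unit sphere, with its uniform law $du$. Given $u\in\sph$,
we call $\ell(k)=-\ip uk$ the {\it depth} of $k\in\R^d$, and we set
\[
B_u^\rho=\{k:|k|^2\le2\rho\,\ell(k)\},\qquad\rho\ge0 .
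\]
This is the closed ball with centre $-\rho u$ and radius $\rho$. We have
$B_u^\rho+B_u^{\rho'}=B_u^{\rho+\rho'}$, and if $\rho<\rho'$ then
$B_u^\rho\setminus\{0\}$ lies in the interior of $B_u^{\rho'}$.

The vectors $u$ for which $X^u=\ip uX$ is compound Poisson or constant form a
proper subspace. We call the other unit vectors {\it admissible}. Fix an
admissible $u$ and a horizon $T>0$. We recall four facts from \cite{it}, where
$\eta=-u$; they build on the work of Millar \cite{mi} and Bertoin \cite{b3}.

\medskip\noindent(P1) (\cite{it}, Lemma 1 and the lines before it.) Almost surely, $\ip u\cdot$ has a
unique maximizer $p=p(u)$ on $K_T$, and there is a unique $m\in[0,T]$ such
that $p\in\{X_{m-},X_m\}$.

\medskip
The post-maximum process and the reversed pre-maximum process are
\[
\omega^+_t=X_{m+t}-p,\quad t<\zeta^+:=T-m,\qquad
\omega^-_t=X_{(m-t)-}-p,\quad t<\zeta^-:=m .
\]
Let $K^\pm$ be the closure of the range of $\omega^\pm$, with the point $0$
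added, so that $K_T-p=K^+\cup K^-$. The terminal values are $Y^+=X_T-p$ and
$Y^-=-p$, and the maximum of $X^u$ is $M=\ip up=\ell(Y^-)$. By (P1), the
depth of $\omega^\pm$ is bounded away from $0$ on $[a,\zeta^\pm)$ for every
$a>0$, and also for $a=0$ if $\omega^\pm_0\ne0$.

\medskip\noindent(P2) (\cite{it}, Theorem 2.) Let $A^+_T$ be the time spent
by $X^u$ in $(-\infty,0)$ before $T$, and $A^-_T=T-A_T^+$. One can build from
$X$ two processes $\xi^+$ and $\xi^-$, not depending on $T$, such that for
each $T$ the pair $\Pi_T$ obtained by killing $\xi^\pm$ at time $A^\pm_T$ is
$\mathcal F_T$-measurable and has the law of $(\omega^+,\omega^-)$. These
processes are $X$ and $\hat X$ conditioned to stay in the half-space
$\{\ell>0\}$.

\medskip\noindent(P3) (\cite{it}, Lemma 1 and Theorem 2.) If $0$ is regular
for $(-\infty,0)$ for $X^u$, then a.s. $A^+_T>0$ for all $T>0$. Otherwise
$\omega^+$ a.s. does not start from $0$. The same holds for $(0,\infty)$,
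$A^-$ and $\omega^-$.

\medskip\noindent(P4) (\cite{it}, Proposition 11.) With the horizon $\ee$,
$\omega^+$ and $\omega^-$ are independent, and $\omega^-$ has the law of
$\hat\omega^+$. Given its past at a time $t>0$ at which it is in $y$, the
process $\omega^+$ evolves as $y+X$, killed at rate 1 and conditioned to keep
a positive depth until it is killed.

\medskip
Unless another one is specified, the horizon is $\ee$. For $s\ge0$, define
\[
V_u(s)=\E(e^{m};\,M\le s),\qquad W_u(s)=\p(M\le s).
\]
By the Wiener--Hopf factorization and Fristedt's formula (\cite{b1}, Theorem
VI.5 and Corollary VI.10), for $\beta>0$,
\begin{equation}\label{fri}
\E\,e^{m-\beta M}=\exp\Big(\int_0^\infty\E\big(e^{-\beta X^u_t}-e^{-t};\,X^u_t>0\big)\frac{dt}t\Big)
=\frac1{\kappa(0,\beta)} ,
\end{equation}
where $\kappa$ is the Laplace exponent of the ascending ladder process of
$X^u$, normalized by $\kappa(1,0)=1$. So $V_u$ is the renewal function of the
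ladder heights. It is finite, nondecreasing and subadditive, whence
\begin{equation}\label{sub}
V_u(ys)\le(1+y)V_u(s),\qquad\int_0^sV_u(a)\,da\ge sV_u(s)/2 .
\end{equation}
If the characteristic exponent of $X$ is $|\xi|^\alpha$, $0<\alpha\le2$, then
$V_u(s)=s^{\alpha/2}/\Gamma(1+\alpha/2)$.

\begin{lemma}\label{VW}
As $s\downarrow0$, $V_u(s)-W_u(s)=\E(e^m-1;\,M\le s)=o(V_u(s))$.
\end{lemma}

\proof The factorization also gives
\[
\frac{\E\,e^{m-\beta M}}{\E\,e^{-\beta M}}
=\exp\Big(\int_0^\infty\frac{1-e^{-t}}t\,\E\big(e^{-\beta X^u_t};\,X^u_t>0\big)\,dt\Big),
\]
which is finite and decreases to 1 as $\beta\to\infty$. Therefore
\[
\E(e^m-1;\,M\le s)\le e\,\E\big((e^m-1)e^{-M/s}\big)=o\big(\E\,e^{m-M/s}\big).
\]
Finally $\E\,e^{m-M/s}=\int_0^\infty e^{-y}V_u(ys)\,dy\le2V_u(s)$, by (\ref{sub}).\QED

\section{The contact with a convex surface}

We start with a deterministic lemma, which is an instance of Minty's argument
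for monotone maps \cite{min}. A {\it furthest point} of a compact set is one
of its points of maximal norm.

\begin{lemma}\label{lip}
Let $L\subset\R^d$ be compact and nonempty.
\begin{itemize}
\item[$1.$] If $N\subset\sph$ is negligible, then for almost every
$x\in\R^d$ no furthest point of $x+L$ lies in $\{ru:r\ge0,\,u\in N\}$.
\item[$2.$] If $|k|\le\delta<\rho$ for all $k\in L$, then the set of $u\in\sph$
such that $L-k\subset B_u^\rho$ for some $k\in L$ has measure at least
$(1-\delta/\rho)^d$.
\end{itemize}
\end{lemma}

\proof Let $w=x+k$ and $w'=x'+k'$ be furthest points of $x+L$ and $x'+L$.
Adding $|x+k'|^2\le|x+k|^2$ and $|x'+k|^2\le|x'+k'|^2$ gives
$\ip{x-x'}{k-k'}\ge0$. Hence $\ip{w-w'}{x-x'}\ge|x-x'|^2$, and
$|x-x'|\le|w-w'|$. So $x$ is a 1-Lipschitz function of $w$, which proves
part 1.

If $|x|\le\rho-\delta$, then $w=ru$ with $r\le\rho$ and $u\in\sph$, and
$L-k=x+L-w\subset B_u^r\subset B_u^\rho$. Thus the ball of radius
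$\rho-\delta$ is a 1-Lipschitz image of part of the sector of radius $\rho$
spanned by the directions in part 2. We conclude by comparing volumes.\QED

Say that a compact set $L$ is {\it sharp in the direction} $u$ if
$\ip u\cdot$ has a unique maximizer $p$ on $L$ and, for each $\rho>0$, all
points of $L-p$ in some neighbourhood of $0$ belong to $B_u^\rho$. For
Brownian motion, sharpness follows from the rate of escape of the
three-dimensional Bessel process. In the next result, an average over the
directions replaces all estimates of this kind.

\begin{theorem}\label{sharp}
There is a set $\sph_0$ of admissible directions, of full measure, such that
for $u\in\sph_0$ and $\rho>0$,
\begin{equation}\label{phi}
\varphi_T(u,\rho):=\p\big(K_T-p(u)\subset B_u^\rho\big)\longrightarrow1
\quad\mbox{as }T\downarrow0,
\end{equation}
and such that, for $u\in\sph_0$ and $T>0$, $K_T$ is a.s. sharp in the
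direction $u$.
\end{theorem}

\proof Let $R_T$ be the union of $\{0\}$ and of the closed ranges of the two
components of $\Pi_T$. By (P2), $R_T$ has the law of $K_T-p(u)$, and it
increases with $T$. So $\varphi_T(u,\rho)$ increases as $T\downarrow0$. If
$K_T-k\subset B_u^\rho$ with $k\in K_T$, then $k=p(u)$. Lemma \ref{lip} therefore gives
\[
\int_\sph\varphi_T(u,\rho)\,du\ge\E\Big(\big(1-\rho^{-1}\sup_{t\le T}|X_t|\big)_+^d\Big)\longrightarrow1 .
\]
Hence for almost every $u$, (\ref{phi}) holds for all rational $\rho$, and
then for all $\rho$. Let $\sph_0$ be the set of these $u$.

Fix $u\in\sph_0$ and $\rho,T>0$. By (\ref{phi}) and the monotonicity of $R$,
there is a.s. some $T'\in(0,T)$ with $R_{T'}\subset B_u^\rho$. The rest of
$R_T$ lies in the closed ranges of $\xi^\pm$ over $[A^\pm_{T'},A^\pm_T)$. If
one of these intervals is nonempty, then by (P3) either $A^\pm_{T'}>0$ or
$\xi^\pm_0\ne0$. In both cases (P1) shows that the corresponding range stays
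away from $0$. So the points of $R_T$ near $0$ belong to $B_u^\rho$.\QED

From now on $D$ is a bounded, open, strictly convex set, $C$ is its closure
and $\sigma$ is the surface measure on $\partial D$. We assume that
\begin{itemize}
\item[(C)] $\sigma$-almost every point of $\partial D$ lies on the boundary
of some ball containing $D$.
\end{itemize}
This holds if $\partial D$ is $C^2$ with almost everywhere positive Gauss
curvature. It also allows edges and corners, as in an intersection of balls
of equal radius.

We need some standard facts on convex bodies, for which we refer to
\cite{sc}, Chapters 2, 4 and 5. Let $P$ be a compact convex set with interior
points, and let $h_P$ be its support function. Almost every point of
$\partial P$ is {\it regular}, that is, it has a unique outer unit normal.
The surface area measure $S_P$ is the image of $\HH|_{\partial P}$ under this
normal. Equivalently, $S_P(\Lambda)$ is the $\HH$-measure of the set of
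boundary points having an outer normal in $\Lambda\subset\sph$. If $Q$ and
$R$ are nonempty compact convex sets with $P+Q\subset R$, then
\begin{equation}\label{comp}
S_P\le S_R\quad\mbox{on the set }\{h_P+h_Q=h_R\}.
\end{equation}
Indeed $S_P\le S_{P+Q}$, because mixed area measures are nonnegative, and a
point of $\partial(P+Q)$ with a normal in this set is a point of $\partial R$
with the same normal.

Write $\nu(z)$ for the normal at a regular point $z\in\partial D$, and $z(u)$
for the unique maximizer of $\ip u\cdot$ on $C$. By Aleksandrov's theorem on
second order differentiability, for $\sigma$-almost every $z$,
\begin{equation}\label{inner}
z+B^r_{\nu(z)}\subset C\quad\mbox{for some }r>0 .
\end{equation}
If $C\subset z(u)+B_u^\rho$ and $C\subset z(u')+B_{u'}^\rho$, then adding the
inequalities which express that $z(u')$ and $z(u)$ lie in these balls gives
$|z(u)-z(u')|\le\rho|u-u'|$. So (C) implies that
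\begin{equation}\label{ac}
S_C\mbox{ is absolutely continuous with respect to }du .
\end{equation}

For a nonempty compact set $L$, put $C\ominus L=\{x:x+L\subset C\}$. This set
is compact and convex. By strict convexity, it has at most one point when its
interior is empty, and we then put $S_{C\ominus L}=0$. The set of
{\it contact directions} of $L$ is
\[
\Omega=\{u\in\sph:\;z(u)-k+L\subset C\mbox{ for some }k\in L\}.
\]
For $u\in\Omega$, strict convexity shows that this $k$ is the unique
maximizer $p(u)$ of $\ip u\cdot$ on $L$, and that
\[
x(u):=z(u)-p(u)
\]
is the unique maximizer of $\ip u\cdot$ on $C\ominus L$. The set $\Omega$ is
closed and $p$ is continuous on it.

Suppose that $E=C\ominus L$ has interior points, and let $y\in\partial E$ be
regular, with normal $u$. Then $y+L$ meets $\partial D$, and any normal of
$C$ at a meeting point is a normal of $E$ at $y$. It follows that
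\begin{equation}\label{single}
u\in\Omega,\quad y=x(u),\quad(y+L)\cap\partial D=\{z(u)\},\quad z(u)\mbox{ is regular}.
\end{equation}

\begin{proposition}\label{area}
If $L$ is sharp in almost every direction and $E=C\ominus L$, then
$S_E=1_\Omega\,S_C$. Moreover, for $S_C$-almost every $u\in\Omega$, the set
$x(u)+L$ meets $\partial D$ only at $z(u)$.
\end{proposition}

\proof By (\ref{single}), $S_E$ is carried by $\Omega$. On $\Omega$ we have
$S_E\le S_C$, by (\ref{comp}) with $Q$ the convex hull of $L$.

For the converse, fix $\lambda\in(0,1)$. Enumerate as $L_1,L_2,\dots$ the
nonempty intersections of $L$ with closed balls of rational centre and
radius, and consider the closed sets
\[
\Omega_j=\{u\in\Omega:\;p(u)\in L_j,\;\;L_j-p(u)\subset\lambda(C-z(u))\}.
\]
For $S_C$-almost every $u$, $L$ is sharp in the direction $u$, by (\ref{ac}),
and $B_u^{\lambda r}\subset\lambda(C-z(u))$ for some $r>0$, by (\ref{inner}).
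So the $\Omega_j$ cover $\Omega$ up to an $S_C$-null set.

Let $\Lambda$ be a nonempty Borel subset of $\Omega_j$, and put
\[
P=(1-\lambda)C,\qquad Q=(\lambda C)\ominus L_j,\qquad R=C\ominus L_j .
\]
Then $P+Q\subset R$. Each $u\in\Lambda$ is a contact direction of $L_j$, so
$x(u)$ is the unique maximizer of $\ip u\cdot$ on $R$. It belongs to $P+Q$,
since $x(u)=(1-\lambda)z(u)+(\lambda z(u)-p(u))$. Hence $h_P+h_Q=h_R$ on
$\Lambda$, and (\ref{comp}) yields
\[
\HH(x(\Lambda))=S_R(\Lambda)\ge(1-\lambda)^{d-1}S_C(\Lambda).
\]
The left-hand side equals $S_E(\Lambda)$. This is also true when $E$ is a
single point, as both are then zero. Thus $S_E\ge(1-\lambda)^{d-1}S_C$ on
$\Omega$, and we let $\lambda\downarrow0$. The last assertion now follows
from (\ref{single}).\QED

By Theorem \ref{sharp} and Fubini's theorem, Proposition \ref{area} applies
a.s. to $L=K$. In what follows, when a regular point $z\in\partial D$ is
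given, $K^\pm$, $Y^\pm$ and $\zeta^\pm$ refer to the direction $u=\nu(z)$.

\begin{corollary}\label{good}
For $\sigma$-almost every $z$, {\rm(\ref{inner})} holds, $\nu(z)\in\sph_0$,
and for both signs,
\[
\p(z+K^\pm\subset C)>0,\qquad
\p\big(z+K^\pm\subset C,\;(z+K^\pm)\cap\partial D\ne\{z\}\big)=0 .
\]
Moreover $\E(\exp(\zeta^\pm);\,\diam K^\pm\le R)<\infty$ for all $R>0$.
\end{corollary}

\proof By (\ref{ac}), $\nu(z)\in\sph_0$ almost everywhere. The event
$\{z+(K^+\cup K^-)\subset C\}$ has probability at least
$\int_0^\infty e^{-T}\varphi_T(\nu(z),r)\,dT>0$. By Proposition \ref{area}
and Fubini's theorem, for almost every $z$, a.s. on this event $z$ is the only
point of contact with $\partial D$. The two displayed statements follow from
the independence of $K^+$ and $K^-$. By independence again,
\[
\E(\exp(\zeta^\pm);\,\diam K^\pm\le R)\,\p(\diam K^\mp\le R)
\le\E(\exp(\ee);\,\diam K\le2R).
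\]
The second factor is positive, and we conclude with (\ref{integ}).\QED

\section{Boundary values and Hadamard's formula}

Chaumont and Doney \cite{cd}, Theorem 2, showed that the pre-minimum part of
a real L\'evy process conditioned to stay positive disappears as the starting
point tends to $0$. They did so by combining the Markov property with the law
of the future minimum. The following lemma uses the same technique to confine
the pre-maximum part to a small tangent ball.

\begin{lemma}\label{pre}
For $u\in\sph_0$ and $\varepsilon>0$,
$\lim_{s\downarrow0}\p(K^-\not\subset B_u^\varepsilon\,|\,M\le s)=0$.
\end{lemma}

\proof For $t<\zeta^-$, put $I_t=\inf\{\ell(\omega^-_a):t\le a<\zeta^-\}$.
Fix $t>0$ and condition on the past of $\omega^-$ at time $t<\zeta^-$. By
(P4), its future is a translate of $\hat X$, killed at rate 1 and conditioned
on an event which involves only the maximum of $\hat X^u$. Split this future
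at that maximum and apply (P4) again. We find that the terminal depth
$M=\ell(Y^-)$ is the sum of $I_t$ and of an independent nonnegative variable
with distribution function $W_u$. Hence
\begin{equation}\label{mk}
\p(M\le s\,|\,\omega^-_a,\,a\le t)\le W_u(s)\,\p(I_t\le s\,|\,\omega^-_a,\,a\le t)
\quad\mbox{on }\{t<\zeta^-\}.
\end{equation}

Let $S=\inf\{t<\zeta^-:\omega^-_t\notin B_u^\varepsilon\}$, with
$\inf\emptyset=\infty$. Let $S_n\ge S$ be the same infimum over the positive
multiples of $2^{-n}$. By right continuity, the events $\{S_n<\infty\}$
increase to $\{S<\infty\}=\{K^-\not\subset B_u^\varepsilon\}$. Summing
(\ref{mk}) over the values of $S_n$, using $I_S\le I_{S_n}$, and letting
$n\to\infty$, we obtain
\[
\p(S<\infty,\,M\le s)\le W_u(s)\,\p(S<\infty,\,I_S\le s).
\]
If $\omega^-_0=0$, then $S>0$ by Theorem \ref{sharp}. So in all cases (P1)
gives $I_S>0$ a.s. on $\{S<\infty\}$, and the last probability tends to $0$
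with $s$.\QED

Fix $q\ge0$. For bounded continuous functions $f$ and $g$ on $\R^d$, and for
$z$ as in Corollary \ref{good}, define
\begin{eqnarray*}
\T f(z)&=&\E\big(e^{(1-q)\zeta^+}f(z+Y^+);\;z+K^+\subset C\big),\\
\hat\T g(z)&=&\E\big(e^{(1-q)\zeta^-}g(z+Y^-);\;z+K^-\subset C\big).
\end{eqnarray*}
By (P4), $\hat\T$ is indeed the operator $\T$ of the process $\hat X$.

The renewal function is known to give the rate of decay of Green potentials
for large classes of symmetric processes, see \cite{bgr} and \cite{gro}. The
next theorem shows that it does so for every process, at almost every
boundary point. As $V_u$ may be quite irregular, the limit is taken after an
average along the normal.

\begin{theorem}\label{trace}
For $\sigma$-almost every $z$, with $u=\nu(z)$, and for every bounded
continuous $f$, the function $v=G^q_Df$ has the boundary value
\begin{equation}\label{gam}
\gamma v(z):=\lim_{s\downarrow0}\frac{\int_0^sv(z-au)\,da}{\int_0^sV_u(a)\,da}=\T f(z).
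\end{equation}
It is positive if $f>0$ on $C$. If $f\ge0$, all limit points of
$v(z-su)/V_u(s)$ as $s\downarrow0$ lie in $[\gamma v(z)/2,\gamma v(z)]$. If
$V_u$ is regularly varying at $0$, this ratio converges to $\gamma v(z)$.
\end{theorem}

\proof Take $z$ as in Corollary \ref{good} and $r$ as in (\ref{inner}), and
drop the index $u$. By linearity we may assume that $f\ge0$. We shall prove
that for each $\eta\in(0,1/2)$, as $s\downarrow0$,
\begin{equation}\label{two}
(\T f(z)-o(1))\,V((1-\eta)s)\le v(z-su)\le(\T f(z)+o(1))\,V(s).
\end{equation}
This suffices. Indeed, by (\ref{sub}),
\[
\int_0^sV((1-\eta)a)\,da\ge\int_0^sV(a)\,da-\eta sV(s)\ge(1-2\eta)\int_0^sV(a)\,da,
\]
which gives (\ref{gam}). Positivity comes from Corollary \ref{good}. The last
two assertions follow from (\ref{two}) and $V(s)\le2V(s/2)$.

For $A=C$ or $D$ and $y\in\R^d$, put
\[
\Phi_A(y)=\E\big(e^{(1-q)\zeta^+}f(z+y+Y^+);\;z+y+K^+\subset A\big).
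\]
By Corollary \ref{good}, the integrands are dominated by one integrable
variable. We claim that
\begin{equation}\label{semi}
\limsup_{y\to0}\Phi_C(y)\le\T f(z)\le\liminf_{y\to0,\;y\in B^{r/4}\setminus\{0\}}\Phi_D(y).
\end{equation}
The first inequality follows from Fatou's lemma, since $C$ is closed. For the
second, suppose that $z+K^+\subset C$ and $y\in B^{r/4}\setminus\{0\}$. By
sharpness, the points $k\in K^+$ near $0$ lie in $B^{r/4}$. For them
$y+k\in B^{r/2}\setminus\{0\}$, so $z+y+k\in D$. For the other points of
$K^+$, Corollary \ref{good} shows that $z+k$ a.s. stays in a compact subset
of $D$. So $z+y+K^+\subset D$ when $y$ is small enough, and Fatou's lemma
applies again.

Now put $y_s=p-su$, which is a function of $\omega^-$. The closed range of the
process started at $z-su$ is $z+y_s+(K^-\cup K^+)$, and its terminal point is
$z+y_s+Y^+$. If it does not leave $D$, then $M\le s$. So by (\ref{green}) and
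(P4),
\[
v(z-su)\le\E\big(e^{(1-q)m}\Phi_C(y_s);\;M\le s\big).
\]
Since $|e^{(1-q)m}-1|\le(1+q)(e^m-1)$, Lemma \ref{VW} allows us to remove the
exponential factor at the cost of $o(V(s))$. As $-p\in K^-$, Lemma \ref{pre}
shows that, conditionally on $M\le s$, $y_s$ tends to $0$ in probability.
With (\ref{semi}), this proves the upper bound in (\ref{two}).

For the lower bound, take $\varepsilon=\eta r/16$ and $s\le\eta r/8$, and
consider the event $\Delta_s=\{M\le(1-\eta)s,\;K^-\subset B^\varepsilon\}$.
On $\Delta_s$ we have $|p|^2\le2\varepsilon M\le2\varepsilon s$ and
$\ell(y_s)=s-M\ge\eta s$, so that
\[
|y_s|^2\le4\varepsilon s+2s^2\le\eta rs/2\le(r/2)\,\ell(y_s).
\]
Thus $y_s\in B^{r/4}\setminus\{0\}$ and
$y_s+K^-\subset B^{r/2}\setminus\{0\}$, whence $z+y_s+K^-\subset D$. It
follows that
\[
v(z-su)\ge\E\big(e^{(1-q)m}\Phi_D(y_s);\;\Delta_s\big).
\]
By Lemmas \ref{VW} and \ref{pre}, $\p(\Delta_s)\sim V((1-\eta)s)$, and the
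exponential factor may again be removed. Since $y_s\to0$ uniformly on
$\Delta_s$, (\ref{semi}) completes the proof.\QED

Let $\theta:\R^d\to\R^d$ be bounded and Lipschitz. For small $|t|$,
$\mathrm{id}+t\theta$ is a homeomorphism, and we put
$D_t=(\mathrm{id}+t\theta)(D)$. These sets need not be convex. The last
ingredient is a variant of Aleksandrov's formula for the first variation of
the volume of a Wulff shape (\cite{sc}, Section 7.5).

\begin{lemma}\label{var}
Let $L$ be a compact set containing $0$, $E=C\ominus L$, and let $w$ be
bounded and continuous. Let $E_t$ be measurable sets with
\[
\{x:x+L\subset D_t\}\subset E_t\subset\{x:x+L\subset\overline{D_t}\},
\]
and put $I(t)=\int_{E_t}w\,dx$. Then $|I(t)-I(0)|\le c\|w\|_\infty|t|$ for
$|t|\le t_0$, where $c$ and $t_0$ depend only on $D$ and $\theta$, and
\[
I'(0)=\int_\Omega w(x(u))\,\ip{\theta(z(u))}u\,S_E(du).
\]
\end{lemma}

\proof Changing $\theta$ into $-\theta$ if necessary, we take $t>0$. Let $B$
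be the closed unit ball, $\varepsilon=t\|\theta\|_\infty$ and
$\Psi_t=(\mathrm{id}+t\theta)^{-1}$. Uniformly in $y$, we have
$|\Psi_t(y)-y|\le\varepsilon$ and $\Psi_t(y)=y-t\theta(y)+O(t^2)$. So both
$E_t$ and $E_0$ are contained in $P_\varepsilon=(C+\varepsilon B)\ominus L$,
and both contain the interior of
$P_\varepsilon\ominus2\varepsilon B=C\ominus(L+\varepsilon B)$. The volume
between these two convex sets is at most $2\varepsilon$ times the surface
area of $P_\varepsilon$. As $P_\varepsilon\subset C+\varepsilon B$, this
proves the bound. If $E$ has at most one point, the area of $P_\varepsilon$
tends to $0$ and $I'(0)=0$, as required.

Otherwise $E$ contains a ball $x_0+r_0B$. With $\delta=\varepsilon/r_0$,
convexity gives
\[
x_0+(1-\delta)(E-x_0)\subset C\ominus(L+\varepsilon B),\qquad
P_\varepsilon\subset x_0+(1+\delta)(E-x_0).
\]
Write $x=y+ts(y-x_0)$, where $y\in\partial E$ has normal $u$, and put
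$s_0=\|\theta\|_\infty/r_0$. Then $(I(t)-I(0))/t$ equals
\begin{equation}\label{rad}
\int_{\partial E}\int_{-s_0}^{s_0}w(x)\big(1_{E_t}(x)-1_{\{s<0\}}\big)
(1+ts)^{d-1}\ip{y-x_0}u\,ds\,\HH(dy).
\end{equation}
Fix $s$ and a regular $y$. Put $z=z(u)$ and $b=s(y-x_0)-\theta(z)$. Uniformly
in $k\in L$,
\[
\Psi_t(x+k)=y+k+t\big(b+\theta(z)-\theta(y+k)+O(t)\big).
\]
If $\ip bu>0$, taking $k=p(u)$ shows that $x\notin E_t$ for small $t$.

Suppose that $\ip bu<0$. By (\ref{single}), $z$ is regular, so $z+t_1b\in D$
for some $t_1>0$. By convexity, $z'+tb'\in D$ whenever $0<t\le t_1$,
$z'\in C$ is close to $z$, and $b'$ is close to $b$. This shows that
$\Psi_t(x+k)\in D$ for $k$ near $p(u)$ and $t$ small. For the remaining $k$,
(\ref{single}) shows that $y+k$ stays in a compact subset of $D$. Hence
$x\in E_t$ for small $t$.

So, except for one value of $s$, $1_{E_t}(x)$ tends to the indicator of
$\{s\ip{y-x_0}u<\ip{\theta(z)}u\}$. By dominated convergence, (\ref{rad})
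tends to $\int_{\partial E}w(y)\ip{\theta(z(u))}u\,\HH(dy)$. This is the
stated value, since $y=x(u)$.\QED

We come to the main result. For $\hat v=\hat G^q_Dg$, the boundary value
$\hat\gamma\hat v$ is defined by (\ref{gam}) with $\hat V_u=V_{-u}$ in place
of $V_u$. For the exponent $|\xi|^2$ the formula below is (\ref{had0}), and
for the exponent $|\xi|^\alpha$ it has the constant $\Gamma(1+\alpha/2)^2$ of
\cite{dfw} and \cite{ds}.

\begin{theorem}\label{hadamard}
Let $X$ be any L\'evy process in $\R^d$, $d\ge2$, which is neither compound
Poisson nor constant. Let $D$ be a bounded, open, strictly convex set
satisfying {\rm(C)}, and let $\theta$ be a bounded Lipschitz vector field.
Let $q\ge0$, let $f$ and $g$ be bounded and continuous, and put $v=G^q_Df$ and
$\hat v=\hat G^q_Dg$. Then $J(t)=\int_{D_t}g\,G^q_{D_t}f\,dx$ is
differentiable at $0$, and
\begin{equation}\label{had}
J'(0)=\int_{\partial D}\gamma v\;\hat\gamma\hat v\;\ip\theta\nu\,d\sigma .
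\end{equation}
\end{theorem}

\proof By (\ref{green}),
\[
J(t)=\E\Big(e^{(1-q)\ee}\int_{E_t}g(x)f(x+X_\ee)\,dx\Big),\qquad
E_t=\{x:\tau_{D_t}(x)>\ee\}.
\]
The sets $E_t$ satisfy the hypothesis of Lemma \ref{var} with $L=K$. For small
$|t|$, they are empty unless $\diam K\le\diam D+1$. The bound of that lemma and
(\ref{integ}) therefore allow us to differentiate under the expectation. By
Proposition \ref{area}, a.s. $S_{C\ominus K}=1_\Omega S_C$, so that
\[
J'(0)=\E\Big(e^{(1-q)\ee}\int_\Omega g(x(u))\,f(x(u)+X_\ee)\,
\ip{\theta(z(u))}u\,S_C(du)\Big).
\]
Now $S_C$ is the image of $\sigma$ under $\nu$. For $u=\nu(z)$ admissible, we
have a.s. $\ee=\zeta^++\zeta^-$ and
\[
z-p(u)=z+Y^-,\qquad z-p(u)+X_\ee=z+Y^+,
\]
and $u\in\Omega$ if and only if $z+K^-\subset C$ and $z+K^+\subset C$.
Fubini's theorem, which is justified by (\ref{integ}), and the independence in
(P4) give
\[
J'(0)=\int_{\partial D}\T f(z)\,\hat\T g(z)\,\ip{\theta(z)}{\nu(z)}\,\sigma(dz).
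\]
It remains to apply Theorem \ref{trace} to $X$ and to $\hat X$.\QED

In our domains, the following consequence extends the integration by parts
formulas of \cite{rs}, \cite{rsv} and \cite{drsv} to arbitrary L\'evy
generators. It is written with the derivatives on the data, because $v$ and
$\hat v$ need not be differentiable.

\begin{corollary}
If in addition $f$ and $g$ are $C^1$, then for every $a\in\R^d$,
\[
\int_D\big(v\,\partial_ag+\hat v\,\partial_af\big)\,dx
=\int_{\partial D}\gamma v\;\hat\gamma\hat v\;\ip a\nu\,d\sigma .
\]
\end{corollary}

\proof Take $\theta\equiv a$. By translation invariance,
$J(t)=\int_Dg(\cdot+ta)\,G^q_D[f(\cdot+ta)]\,dx$. Differentiate, and use the
duality between $G^q_D$ and $\hat G^q_D$ (\cite{b1}, Theorem II.5).\QED

\begin{rem}\label{counter}
{\rm Strict convexity cannot simply be dropped. Take $d=2$, $q=0$ and $f=g=1$.

First let $D=(0,1)^2$, $D_t=(0,1+t)\times(0,1)$ and $X_T=(T-N_T,T)$, where
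$N$ is a standard Poisson process. If $O_T$ is the oscillation of the first
coordinate on $[0,T]$, then $J(t)=\int_0^1(1-T)\,\E(1+t-O_T)_+\,dT$. For
$T<1$ we have $O_T=1$ on $\{N_T=1\}$, so $J$ is not differentiable at $0$.

Next let $D_t=\{1-t<|x|<2\}$ and $X_T=(T,0)$. Put $a=\sqrt{4-y^2}$ and
$b_t=\sqrt{(1-t)^2-y^2}$. Summing over the horizontal chords, we get
\[
J(t)=\int_{|y|<1-t}(a-b_t)^2\,dy+\int_{1-t<|y|<2}2a^2\,dy,\qquad
J'(0)=6+2\int_{-1}^1\frac{a-b_0}{b_0}\,dy .
\]
On the inner circle $\gamma v\,\hat\gamma\hat v=a-b_0$ and $d\sigma=dy/b_0$,
so the right-hand side of (\ref{had}) gives only the last term. The extra term
comes from the two trajectories which graze this circle.}
\end{rem}

\section{The point furthest from the origin}

We finally consider $X$ on $[0,1]$. Let $m^*$ be the last time at which
$|X_t|\vee|X_{t-}|$ is maximal. Let $w^*$ be $X_{m^*}$ if
$|X_{m^*}|\ge|X_{m^*-}|$, and $X_{m^*-}$ otherwise, and put $U=w^*/|w^*|$.
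Let $\Pi^*$ be the pair defined as $(\omega^+,\omega^-)$, but with $m^*$ and
$w^*$ in place of $m$ and $p$. As in \cite{it}, paths vanish at negative
times, go to an isolated cemetery when killed, and carry the Skorokhod
topology.

Given numbers $a_n>0$, let $\Sigma_n$ be the scaling
$\omega\mapsto(a_n\omega_{t/n})_t$, acting on each component of a pair. We
assume that
\begin{itemize}
\item[(Z)] $\Sigma_nX$ converges in law to a L\'evy process $X^\infty$ such
that, for almost every $u$, $\ip u{X^\infty}$ oscillates and is not compound
Poisson.
\end{itemize}
For such $u$, let $\mu_u$ be the law of the pair $(\xi^+,\xi^-)$ attached to
$X^\infty$ and $u$ by (P2). Theorem 5 of \cite{it} implies that, if $u$ is
also admissible, then for each fixed horizon $T>0$,
\begin{equation}\label{fixed}
\Sigma_n(\omega^+,\omega^-)\mbox{ converges in law to }\mu_u .
\end{equation}

If the Brownian part of $X$ has a non-singular covariance matrix, then $X_t$
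has a density, and (Z) holds with $a_n=\sqrt n$ and $X^\infty$ equal to this
Brownian part. In that case, the next theorem with $H=1$ is Conjecture 15 of
\cite{it}. The theorem also covers stable limits, and it gives the convergence
jointly with the whole path.

\begin{theorem}\label{zoom}
Assume {\rm(Z)}, and that $X_t$ has a density for every $t>0$. Then for every
bounded random variable $H$ and every bounded continuous functional $F$,
\[
\lim_{n\to\infty}\E\big(H\,F(\Sigma_n\Pi^*)\big)=\E\big(H\,\mu_U(F)\big).
\]
\end{theorem}

\proof Choose a metric for the Skorokhod topology such that the distance
between two paths which agree up to time $t$ tends uniformly to $0$ as
$t\to\infty$. It is enough to treat bounded Lipschitz $F$. Since $X_1$ has a
density, all directions are admissible, $w^*\ne0$ and $m^*>0$ a.s.

We first show that the convergence (\ref{fixed}) is mixing in the sense of
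R\'enyi. Fix $u$ as in (Z) and a horizon $T$. We claim that, for every
integrable function $H'$ of the path on $[0,T]$,
\begin{equation}\label{mix}
\E\big(H'F(\Sigma_n(\omega^+,\omega^-))\big)\longrightarrow\E(H')\,\mu_u(F).
\end{equation}
The path is a function of $(\omega^+,\omega^-)$. So by (P2) we may replace
this pair by $\Pi_T$, and $H'$ by a function of $\Pi_T$. By (Z), both
$\p(X^u_{1/n}>0)$ and $\p(X^u_{1/n}<0)$ have a positive lower limit.
Blumenthal's law then shows that $0$ is regular for both half-lines. By (P3),
$A^+_\varepsilon\wedge A^-_\varepsilon>0$ a.s. for every
$\varepsilon\in(0,T)$. The pairs $\Sigma_n\Pi_T$ and $\Sigma_n\Pi_\varepsilon$
agree before time $n(A^+_\varepsilon\wedge A^-_\varepsilon)$, and hence
$F(\Sigma_n\Pi_T)-F(\Sigma_n\Pi_\varepsilon)\to0$ a.s. Since
$\Pi_\varepsilon$ is $\mathcal F_\varepsilon$-measurable, (\ref{fixed}) with
the horizon $\varepsilon$ gives
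\[
\limsup_n\big|\E(H'F(\Sigma_n\Pi_T))-\E(H')\mu_u(F)\big|
\le\|F\|_\infty\,\E\big|\E(H'\,|\,\mathcal F_\varepsilon)-\E(H')\big| .
\]
The right-hand side tends to $0$ with $\varepsilon$, by Blumenthal's law and
backward martingale convergence. This proves (\ref{mix}).

Now fix $\delta\in(0,1)$. Put $X'=(X_{\delta+t}-X_\delta)_{t\le1-\delta}$,
and let $\p'$ be its law and $K'$ its closed range. On $\{m^*>\delta\}$,
$w^*$ is a furthest point of $X_\delta+K'$. The variable $X_\delta$ has a
density and is independent of $X'$. So by part 1 of Lemma \ref{lip} and
Fubini's theorem, the law of $(X',U)$ on $\{m^*>\delta\}$ is absolutely
continuous with respect to $\p'\otimes du$. In particular, the signed measure
$\E(H;\,m^*>\delta,\,(X',U)\in\cdot\,)$ has a density
$\phi\in L^1(\p'\otimes du)$.

Let $\Pi'(u)$ be the pair $(\omega^+,\omega^-)$ of $X'$ in the direction $u$.
By absolute continuity, a.s. on $\{m^*>\delta\}$, (P1) holds for $X'$ in the
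direction $U$. On this event $w^*-X_\delta$ maximizes $\ip U\cdot$ on $K'$.
So $\Pi^*$ and $\Pi'(U)$ agree before time $m^*-\delta$, and
$F(\Sigma_n\Pi^*)-F(\Sigma_n\Pi'(U))\to0$. Therefore, by (\ref{mix}) and
dominated convergence,
\begin{eqnarray*}
\E\big(HF(\Sigma_n\Pi^*);\,m^*>\delta\big)
&=&\int_\sph\E\big(\phi(X',u)F(\Sigma_n\Pi'(u))\big)\,du+o(1)\\
&\longrightarrow&\int_\sph\E(\phi(X',u))\,\mu_u(F)\,du
\;=\;\E\big(H\mu_U(F);\,m^*>\delta\big).
\end{eqnarray*}
The theorem follows on letting $\delta\downarrow0$.\QED

\end{document}
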